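\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}

\title{Mass splittings of SU(3) baryons to all orders in the strange quark mass within a chiral soliton model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the collective Hamiltonian of the SU(3) chiral soliton model for the baryon octet, decuplet, and antidecuplet to all orders in the strange quark mass and to first order in isospin breaking. An exact relation expresses every hadronic isospin splitting through derivatives of the isospin-symmetric mass, up to a remainder of known sign that is bounded by the same quantities. It gives the leading violation of the Coleman--Glashow relation in closed form. We also prove that first-order masses, with or without isospin breaking, fix neither the sigma term nor the antidecuplet spacing. The exact relation removes this degeneracy. From the octet, $\Omega^-$, and $\Theta^+(1524)$ masses we obtain the quark mass ratio $R=39\pm3$ and the sigma term $\sigma_{\pi N}=(56\pm7)$ MeV, where the errors exclude model dependence. The rms deviation of six measured isospin splittings falls from 1.0 and 1.4 MeV in the previous fits of this Hamiltonian to 0.3 MeV.
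\end{abstract}

\section{Introduction}

In a chiral soliton model the baryon octet, decuplet, and antidecuplet are rotational states of one classical object, so that a few constants govern all their mass splittings. The antidecuplet became prominent through the prediction of the $\Theta^+$ \cite{DPP}. The LEPS collaboration reported this state at 1524 MeV \cite{LEPS}, but its existence has not been established.

Yang and Kim \cite{YK1} proposed to fix all the constants from measured masses by including isospin breaking. At first order in the quark masses they obtained $\Sigma_{\pi N}=36.4$ MeV, the ratio $R=(m_{\rm s}-\hat m)/(m_{\rm d}-m_{\rm u})=58.1$, and the decuplet and antidecuplet masses. They later added terms of order $m_{\rm s}^2$ and $(m_{\rm d}-m_{\rm u})^2$, though not the mixed ones \cite{YK2}. Their first-order constants remain in use, most recently for doubly heavy baryons \cite{YKK}.

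Higher orders have also been studied elsewhere. Yabu and Ando \cite{YA} reduced the isospin-symmetric problem to radial equations and solved them numerically, and such wave functions were applied to the neutron--proton mass difference \cite{Jain}. The Skyrme mass term was expanded to third order in Ref.~\cite{PSW}, and second-order fits without isospin breaking were made in Ref.~\cite{HMY}. Closest to the present work, Blotz, Goeke, and Prasza\l{}owicz \cite{BGP} computed the isospin splittings to order $m_{\rm s}(m_{\rm d}-m_{\rm u})$ with constants from the Nambu--Jona-Lasinio model. Relations that hold to all orders in $m_{\rm s}$ but are truncated in $1/N_c$ were given in Ref.~\cite{JL}.

In the present work we remove the expansion in $m_{\rm s}$, for arbitrary values of the constants and for all twelve isospin multiplets. The main result is the isospin relation (\ref{main}). To our knowledge this relation, the exact solution (\ref{exact}), and the third-order isospin splittings (\ref{d3}) are new. The degeneracy of the first-order masses is known in the isospin limit \cite{DPP,Schweitzer}. We show that isospin breaking does not lift it at first order, and that the program of Ref.~\cite{YK1} can be carried out once the $m_{\rm s}$ dependence of the isospin splittings is kept.

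In Section 2 we derive the exact formulae and apply them to the three multiplets. In Section 3 we determine the constants and compare the masses with the data and with Refs.~\cite{YK1,YK2}. Section 4 contains a summary.

\section{General Formalism}

\subsection{Collective Hamiltonian and baryon states}

Let $\hat m=(m_{\rm u}+m_{\rm d})/2$, $m=m_{\rm s}-\hat m$, and $\delta m=m_{\rm d}-m_{\rm u}$. The Hamiltonian of Ref.~\cite{YK1} is
\begin{align}
H&=M_{\rm cl}+\frac1{2I_1}\sum_{i=1}^3\hat J_i^2+\frac1{2I_2}\sum_{a=4}^7\hat J_a^2+H_{\rm sb},\label{H}\\
H_{\rm sb}&=m\Big(\alpha D_{88}+\beta\hat Y+\frac{\gamma}{\sqrt3}D_{8i}\hat J_i\Big)
+\delta m\Big(\frac{\sqrt3}2\alpha D_{38}+\beta\hat T_3+\frac\gamma2D_{3i}\hat J_i\Big)+\sigma\Tr\cM .\nonumber
\end{align}
Here $\cM={\rm diag}(m_{\rm u},m_{\rm d},m_{\rm s})$, $\sigma=-(\alpha+\beta)=\Sigma_{\pi N}/3\hat m$, and $D_{ab}=\frac12\Tr(A^\dagger\lambda_aA\lambda_b)$ with $A\in{\rm SU}(3)$. Physical states obey $\hat J_8=-\sqrt3/2$. The first-order splittings involve
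\begin{equation}
\delta_1=-\tfrac15\alpha-\beta+\tfrac15\gamma,\qquad
\delta_2=-\tfrac1{10}\alpha-\tfrac3{20}\gamma,\qquad
\delta_3=-\tfrac18\alpha-\beta+\tfrac1{16}\gamma ,
\end{equation}
the last of which belongs to the antidecuplet.

We first write $H$ as a differential operator. The right generators are
\begin{equation}
\hat J_a=-\tfrac12(\lambda_a)_{ij}E_{ij},\qquad
E_{ij}=A_{fi}\frac{\partial}{\partial A_{fj}}-\bar A_{fj}\frac{\partial}{\partial\bar A_{fi}} .
\end{equation}
Denote the first and third columns of $A$ by $q$ and $z$, so that $\bar z\cdot z=1$ and $\bar z\cdot q=0$. Consider polynomials $\psi(q,z,\bar z)$ of degree $2J$ in $q$ whose degrees in $\bar z$ and $z$ differ by $n_{\bar z}-n_z=k\equiv\frac32-J$. They obey the constraint and have spin $J$ with extremal projection. On them $\sum_{a=4}^7\hat J_a^2=K+\frac32$ with $K=E_{31}E_{13}+E_{32}E_{23}$. Using $\sum_{i\le2}\bar A_{fi}A_{gi}=\delta_{fg}-\bar z_fz_g$, we find
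\begin{equation}
K=n_z(n_z+k+2)+z_fq_g\,\partial_{q_f}\partial_{z_g}-\partial_z\cdot\partial_{\bar z}.\label{K}
\end{equation}
Inserting the definition of $D_{ab}$ into $H_{\rm sb}$ gives
\begin{equation}
H_{\rm sb}=-\beta N_\cM-\tfrac32\alpha Z_\cM+\tfrac12\gamma\,(S_\cM-JZ_\cM),\label{Hsb}
\end{equation}
where, with $X=\bar z\cM z$,
\begin{align}
Z_\cM&=\Tr\cM-X,\qquad
S_\cM=\sum_{i,j\le2}(A^\dagger\cM A)_{ij}E_{ij}=q\cM\partial_q-(\bar z\cM q)\,z\cdot\partial_q,\nonumber\\
N_\cM&=q\cM\partial_q+z\cM\partial_z-\bar z\cM\partial_{\bar z}+k\Tr\cM .\label{ops}
\end{align}
The operator $N_\cM$ is the sum of the quark masses weighted by the net quark numbers.

The unperturbed octet and decuplet states are the polynomials $\phi(q,\bar z)$, which $K$ annihilates. For any real $\tau$, Eq.~(\ref{K}) yields
\[
Ke^{\tau X}\phi=e^{\tau X}\Big\{\tau\big[(k+3)X+(\bar z\cM q)\,z\cdot\partial_q-\bar z\cM\partial_{\bar z}-\Tr\cM\big]-\tau^2(\bar z\cM^2z-X^2)\Big\}\phi .
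\]
By Eq.~(\ref{ops}) this is an exact eigenvalue equation for arbitrary quark masses:
\begin{equation}
\Big\{K+\tau\big[(k+3)Z_\cM+S_\cM-N_\cM\big]+\tau^2(\bar z\cM^2z-X^2)\Big\}e^{\tau X}\phi=2\tau\Tr\cM\;e^{\tau X}\phi .\label{exact}
\end{equation}
The mechanism is the deformation of zero modes known from Refs.~\cite{AC,Witten}.

At order $\tau$, Eq.~(\ref{exact}) says that the square bracket equals $2\Tr\cM$ between octet or decuplet states. This bracket, multiplied by $c$, is the change of $H_{\rm sb}$ under
\begin{equation}
(\alpha,\beta,\gamma)\to(\alpha,\beta,\gamma)+c\,(-3,1,2),\qquad
\sigma\to\sigma+2c,\qquad\delta_3\to\delta_3-\tfrac12c .\label{flat}
\end{equation}
Thus all eighteen first-order masses move by one constant. That constant and the change of the $\Theta^+$ mass are absorbed by $M_{\rm cl}$ and $I_2$. The first-order electromagnetic (EM) terms do not contain $\alpha$, $\beta$, or $\gamma$. The input of Ref.~\cite{YK1} therefore cannot determine $\Sigma_{\pi N}$ or $\delta_3$ at first order.

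We now go to all orders, starting with $\delta m=0$. Put $y=|z_3|^2$, $x=1-y$, and $S=S_{{\rm diag}(0,0,1)}$. Equation (\ref{Hsb}) gives the isospin-symmetric masses
\begin{equation}
\overline M_B=M_J-m\beta(1-Y)+\frac{\ep_B}{2I_2},\qquad
M_J=M_{\rm cl}+\frac{J(J+1)}{2I_1}+\frac3{4I_2}+3\hat m\sigma,\label{mass}
\end{equation}
where $\ep_B$ is an eigenvalue of
\begin{equation}
h=K+V,\qquad V=bx+gS,\qquad b=-I_2m(3\alpha+J\gamma),\qquad g=I_2m\gamma .
\end{equation}
For the states with $T_3=T$ we use the monomials
\begin{equation}
e_{nr}=y^n\eta^r\phi,\qquad\phi=q_1^pq_3^s\bar z_2^{\,l}\bar z_3^{\,t},\qquad\eta=\frac{z_1\bar z_3q_3}{q_1},\qquad n\ge0,\quad0\le r\le p .
\end{equation}
Here $p+s=2J$, $l+t=k$, $p+l=2T$, and $s+l=1-Y$, that is,
\[
\begin{array}{c|cccc|cccc|c}
&N&\Lambda&\Sigma&\Xi&\Delta&\Sigma^*&\Xi^*&\Omega&\Xi_{3/2}\\\hline
p&1&0&1&0&3&2&1&0&1\\
s&0&1&0&1&0&1&2&3&0\\
l&0&0&1&1&0&0&0&0&2\\
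t&1&1&0&0&0&0&0&0&-1
\end{array}
\]
For $\Xi_{3/2}$ we require $n+r\ge1$. The $\Theta^+$ is treated in Section 2.5. Equations (\ref{K}) and (\ref{ops}) give
\begin{align}
Se_{nr}&=\big[(s+r)x-(p-r)\eta\big]e_{nr},\label{Se}\\
Ke_{nr}&=\big[(n+r)(n+r+k+2)+r(p-r)+n(s+r)\big]e_{nr}\nonumber\\
&\quad+n(p-r)e_{n-1,r+1}+r(s+r)e_{n+1,r-1}-n(n+r+t)e_{n-1,r}.\label{Ke}
\end{align}
By Eq.~(\ref{Se}), the operator $j=S/x$ takes the values $s,\dots,2J$, and
\begin{equation}
e_{nr}=y^n(-x)^r\binom{j-s}{r}\binom pr^{-1}\phi .\label{ej}
\end{equation}
A state is therefore described by $p+1$ functions $f_j(x)$ multiplying $\phi$.

No states are missed. Every $A$ has the form $Ue^{i\vartheta\lambda_5}U'$ with $U,U'\in{\rm U}(2)$ and $x=\sin^2\vartheta$. A state of given $T$, $Y$, and $J$ is fixed by its values on $e^{i\vartheta\lambda_5}$. The U(1) commuting with $\lambda_5$ ties its intrinsic spin projection $j-J$ to its intrinsic isospin projection $\mu=j-s-T$, which leaves exactly $p+1$ components \cite{YA}. The polynomials (\ref{ej}) are dense among these.

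Define the difference operator
\begin{equation}
(\Gamma f)_j=(j+1)(2J-j)\,y\,(f_{j+1}-f_j)+(j-s)(2J-j+l+1)(f_{j-1}-f_j).
\end{equation}
Pascal's rule applied to Eq.~(\ref{ej}) gives
\begin{equation}
-\Gamma e_{nr}=r\big[(p-r)(x+\eta)+l+1+(s+r)\,y\,(1+x/\eta)\big]e_{nr}.\label{Ge}
\end{equation}
We then have, for every multiplet in the table,
\begin{equation}
h=-xy\,\partial_x^2-\big[s+l+2-(k+3+j)x\big]\partial_x-\frac\Gamma x+(b+gj)x .\label{radial}
\end{equation}
To verify this, apply the first three terms to Eq.~(\ref{ej}), use $\partial_xe_{nr}=(r/x-n/y)e_{nr}$, and replace $jx$ and $\Gamma$ by Eqs.~(\ref{Se}) and (\ref{Ge}). The result is Eq.~(\ref{Ke}). Equation (\ref{radial}) is a polynomial form of the Yabu--Ando equations with the $\gamma$ term included. Its free part is a matrix Jacobi operator of the kind studied in Refs.~\cite{GPT,dlI}.

Since $x$ and $j$ are commuting Hermitian operators, the norm has the form $\sum_j\int_0^1w_j|f_j|^2dx$. Hermiticity of $K$ fixes the weight up to a constant:
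\begin{equation}
w_j=\binom js\binom{2J-j+l}{l}x^{s+l+1}y^{t+j-s}.\label{w}
\end{equation}
All matrix elements are thus Euler beta integrals. Summation and integration by parts give, in a normalized state,
\begin{align}
\cE\equiv\langle-\Gamma\rangle&=\sum_j(j+1)(2J-j)\int_0^1y\,w_j\,|f_{j+1}-f_j|^2dx,\label{E}\\
\langle K\rangle&=\sum_j\int_0^1xy\,w_j\,|f_j'|^2dx+\langle-\Gamma/x\rangle\;\ge\;\cE\;\ge\;0 .\label{KE}
\end{align}

The eigenvalues follow by restricting $h$ to the span $P_d$ of the $e_{nr}$ with $n+r\le d$. This converges for all $b$ and $g$, as we now show. The operator $K$ preserves $P_d$, while $V$ is bounded and maps $P_d$ into $P_{d+1}$. On the coefficient of $x^d$, $K$ acts triangularly in $j$, with diagonal entries $d(d+k+2+j)-(j+1)(2J-j)$. Hence $K\ge d^2-2$ on $P_{d-1}^\perp$. Let $\rho_d$ be the norm of the part of an eigenfunction lying in $P_{d-1}^\perp$. Projecting the eigenvalue equation on that space gives
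\begin{equation}
\big(d^2-2-\|V\|-|\ep|\big)\rho_d\le\|V\|\rho_{d-1},
\end{equation}
so that $\rho_d\le C^d/(d!)^2$ for some constant $C$. Using the truncated eigenfunctions in the min--max principle, we find that the error of each eigenvalue is $O(\rho_d\rho_{d+1})$.

\subsection{Hadronic and electromagnetic isospin breaking}

To first order in $\delta m$ and $e^2$, the Wigner--Eckart theorem and Eq.~(\ref{Hsb}) give
\begin{equation}
M_B=\overline M_B-T_3\Delta_B+M_B^{\rm EM},\qquad
R\,\Delta_B=-m\beta+\frac{d_B}{2I_2},\label{split}
\end{equation}
where
\begin{equation}
2Td_B=\big\langle b(y_2-y_1)+g(S_1-S_2)\big\rangle .\label{ddef}
\end{equation}
The average is taken in the exact eigenstate of $h$ with $T_3=T$. We have put $y_f=|z_f|^2$, and $S_f$ is $S_\cM$ for the projector on flavor $f$. Note that $y_1+y_2=x$ and $S_1+S_2=2J-S$.

The isovector operators in Eq.~(\ref{ddef}) can be replaced by isoscalar ones. A state with $T_3=T$ is orthogonal to the image of $T_-=q_2\partial_{q_1}+z_2\partial_{z_1}-\bar z_1\partial_{\bar z_2}$. We write $\simeq$ for equality modulo this image, and abbreviate $e=e_{nr}$ and $\zeta=z_3\bar z_2q_2/q_3$. The condition $\bar z\cdot q=0$ implies $z_1\bar z_2q_2/q_1=-y_1-\eta$ and $z_3\bar z_1q_1/q_3=-\zeta-y$. Therefore
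\begin{align}
T_-(z_1\bar z_2\,e)&=\big[(r+1)x-(p-r)\eta-(2T+2)y_1\big]e\simeq0,\label{T1}\\
T_-(q_1\bar z_2z_3\,e/q_3)&=\big[(2T+2)\zeta+y(r+l+1+rx/\eta)\big]e\simeq0,\label{T2}\\
S_2e&=\big[(p-r)(y_1+\eta)-(s+r)\zeta\big]e .\label{T3}
\end{align}
Equation (\ref{T2}) is needed only for $s+r\ge1$, when its argument is a polynomial. Equations (\ref{T1}) and (\ref{Se}) give
\begin{equation}
(T+1)(y_2-y_1)e\simeq\big[(T+s)x-S\big]e .\label{y21}
\end{equation}
Eliminating $y_1$ and $\zeta$ from Eq.~(\ref{T3}), we obtain
\begin{align}
(2T+2)S_2e&\simeq\Big\{(p-r)\big[(r+1)x+(l+r+2)\eta\big]+(s+r)\,y\,(r+l+1+rx/\eta)\Big\}e\nonumber\\
&=\big[s(l+1)+2Jx-(l+2)S-\Gamma\big]e ,\label{S2}
\end{align}
where the second line follows from Eqs.~(\ref{Se}) and (\ref{Ge}).

The final operators in Eqs.~(\ref{y21}) and (\ref{S2}) are bounded and independent of $n$ and $r$. Both relations thus hold for every state of the sector. The Feynman--Hellmann theorem gives $\langle x\rangle=\ep_b\equiv\partial\ep_B/\partial b$ and $\langle S\rangle=\ep_g\equiv\partial\ep_B/\partial g$. Inserting all this into Eq.~(\ref{ddef}), we arrive at
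\begin{equation}
\boxed{\;\begin{aligned}2T(T+1)\,d_B={}&\big[(T+s)b-2Jg\big]\ep_b-\big[b+(T-l-1)g\big]\ep_g\\&+g\big[2J(T+1)-s(l+1)\big]-g\,\cE .\end{aligned}\;}\label{main}
\end{equation}
The remainder is given by Eq.~(\ref{E}), and by Eq.~(\ref{KE}) it satisfies
\begin{equation}
0\le\cE\le\ep_B-b\ep_b-g\ep_g .
\end{equation}
These statements hold for any nondegenerate level of $h$ and any value of $m_{\rm s}$. When $\gamma=0$ or $p=0$, the remainder drops out and the isospin-symmetric eigenvalue alone determines $d_B$.

The EM operator of Refs.~\cite{YKP,YK1} can also be evaluated exactly. It is a U(2)-invariant quadratic form in $D_{3a}+D_{8a}/\sqrt3$. Since the quark charge matrix is ${\rm diag}(1,0,0)-\frac13$, it is a quadratic polynomial in $y_1$. Its octet and 27-plet parts are the orthogonal polynomials for the Haar weight $1-y_1$, normalized at $A=1$:
\begin{equation}
\mathcal O^{\rm EM}=c^{(1)}+c^{(8)}(1-3y_1)+c^{(27)}(1-8y_1+10y_1^2).
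\end{equation}
Write $y_1=x(1+n_3)/2$, where $\mathbf n$ is the unit isovector built from $(z_1,z_2)$. Equation (\ref{y21}) shows that $\mathbf T\cdot\mathbf n=\mu=j-s-T$. The symmetric-top averages of $n_3$ and $n_3^2$ then yield
\begin{align}
M_B^{\rm EM}={}&c^{(1)}+c^{(8)}\big\langle1-\tfrac32x\big\rangle+c^{(27)}\big\langle1-4x+\tfrac{10}3x^2\big\rangle\nonumber\\
&+\frac{T_3}{T(T+1)}\Big\langle\mu x\big[c^{(27)}(5x-4)-\tfrac32c^{(8)}\big]\Big\rangle\nonumber\\
&+\frac53c^{(27)}\,\frac{3T_3^2-T(T+1)}{T(T+1)(2T-1)(2T+3)}\,\big\langle x^2[3\mu^2-T(T+1)]\big\rangle .\label{EM}
\end{align}
The second line is absent for $T=0$ and the third for $T\le\frac12$. The formulae of Ref.~\cite{YKP} correspond to unperturbed states. For example, $f_j=1$ gives $(M_p-M_n)_{\rm EM}=\frac15c^{(8)}+\frac4{45}c^{(27)}$.

\subsection{Baryon octet}

It is convenient to introduce
\begin{equation}
\lambda=-\tfrac35I_2m\big(\alpha-\tfrac16\gamma\big),\qquad\theta=2I_2m\delta_2 .
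\end{equation}
At fixed $I_2$, the shift (\ref{flat}) changes $\lambda$ and leaves $\theta$ unchanged. We have $g=\lambda-3\theta$ and, for spin $\frac12$, $b=4\lambda+3\theta$.

The $\Lambda$ and $\Xi$ have one component, with a weight $x^ay^c$ and a potential $V=\kappa x$. The recurrence of the Jacobi polynomials turns Eq.~(\ref{radial}) into
\begin{equation}
\ep=A_0-\cfrac{B_1}{A_1-\ep-\cfrac{B_2}{A_2-\ep-\cdots}}\,,\label{CF}
\end{equation}
where, with $L=2n+a+c$,
\[
A_n=n(n+a+c+1)+\frac\kappa2\Big[1+\frac{a^2-c^2}{L(L+2)}\Big],\qquad
B_n=\kappa^2\frac{n(n+a)(n+c)(n+a+c)}{L^2(L^2-1)} .
\]
Here $(a,c,\kappa)=(2,1,5\lambda)$ for $\Lambda$ and $(3,0,5\lambda)$ for $\Xi$. Equation (\ref{main}) becomes
\begin{align}
3d_N&=(b-2g)\ep_b-(2b-g)\ep_g+3g-2g\cE,\nonumber\\
4d_\Sigma&=(b-g)(\ep_b-\ep_g)+2g-g\cE,\qquad
3d_\Xi=(b+g)\ep_b-g .\label{d8}
\end{align}
The last relation is equivalent to the all-order mass formula
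\begin{equation}
(M_{\Xi^-}-M_{\Xi^0})_{\rm had}=\frac{m_{\rm d}-m_{\rm u}}3\Big(\frac{\partial\overline M_\Xi}{\partial m_{\rm s}}-\beta-\frac\gamma2\Big).
\end{equation}

To see how the degeneracy is lifted, we expand in $m$. Let $\langle\cdots\rangle_0$ be the average with the weight (\ref{w}), and put $\delta F=F-\langle F\rangle_0$. The function $\Phi=x[\lambda+(1-j)\theta]$ satisfies $K\Phi=\delta V$. Hence $f=1-\delta\Phi+O(m^2)$ and
\[
\ep=\langle V\rangle_0-\langle\delta V\,\delta\Phi\rangle_0+\langle\delta V(\delta\Phi)^2\rangle_0+O(m^4).
\]
The beta integrals give, through third order,
\begin{align}
\ep_N&=2\lambda+\theta-\tfrac1{15}(3\lambda^2+4\lambda\theta+4\theta^2)+\tfrac2{525}\lambda^3+\tfrac4{225}\lambda^2\theta+\tfrac8{75}\lambda\theta^2+\tfrac1{45}\theta^3,\nonumber\\
\ep_\Sigma&=3\lambda+2\theta-\tfrac1{45}(7\lambda^2+12\lambda\theta+12\theta^2)-\tfrac{118}{4725}\lambda^3-\tfrac{44}{675}\lambda^2\theta-\tfrac8{225}\lambda\theta^2-\tfrac4{45}\theta^3,\nonumber\\
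\ep_\Lambda&=3\lambda-\tfrac15\lambda^2-\tfrac2{175}\lambda^3,\qquad
\ep_\Xi=4\lambda-\tfrac2{15}\lambda^2-\tfrac4{175}\lambda^3 .\label{e3}
\end{align}
Since $f_1-f_0=\theta x+O(m^2)$, Eq.~(\ref{E}) gives $\cE_N=\theta^2/15$ and $\cE_\Sigma=4\theta^2/45$ at leading order. Equation (\ref{d8}) then yields, through third order,
\begin{align}
d_N&=\lambda-2\theta-\tfrac2{45}(\lambda^2+12\lambda\theta+12\theta^2)+\tfrac{38}{4725}\lambda^3+\tfrac4{27}\lambda^2\theta+\tfrac8{45}\lambda\theta^2+\tfrac15\theta^3,\nonumber\\
2d_\Sigma&=2\lambda-\theta-\tfrac2{15}(\lambda+2\theta)^2-\tfrac{22}{675}\lambda^3-\tfrac{68}{675}\lambda^2\theta-\tfrac{56}{225}\lambda\theta^2-\tfrac2{15}\theta^3,\nonumber\\
d_\Xi&=\lambda+\theta-\tfrac4{45}\lambda^2-\tfrac4{175}\lambda^3 .\label{d3}
\end{align}
The linear terms reproduce Ref.~\cite{YK1}, and in them $\lambda$ can be absorbed into $\beta$ and $M_J$. The nonlinear terms make $\lambda$ observable. They also correct the Coleman--Glashow relation \cite{CG}:
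\begin{multline}
\big[(M_n-M_p)+(M_{\Xi^-}-M_{\Xi^0})-(M_{\Sigma^-}-M_{\Sigma^+})\big]_{\rm had}\\
=\frac{4\lambda^3+56\lambda^2\theta+96\lambda\theta^2+75\theta^3}{450\,I_2R}+O(\delta m\,m^3).\label{CGv}
\end{multline}

There is an independent check. The six outer octet masses are one function of the three quark masses with permuted arguments \cite{QCDSF}. Consequently, the second-order part of $(d_N,2d_\Sigma,d_\Xi)$ must be $-2$ times that of $(\ep_\Xi-\ep_\Sigma,\ep_\Xi-\ep_N,\ep_\Sigma-\ep_N)$. The third-order parts must differ by a multiple of $(1,-1,1)$, which comes from the totally antisymmetric cubic. Equations (\ref{e3}) and (\ref{d3}) satisfy both conditions.

\subsection{Baryon decuplet}

For spin $\frac32$ we have $b=3\lambda+6\theta$. The $\Omega^-$ obeys Eq.~(\ref{CF}) with $(a,c,\kappa)=(4,0,6\lambda-3\theta)$. For the other members Eq.~(\ref{main}) reads
\begin{align}
15d_\Delta&=3(b-2g)\ep_b-(2b+g)\ep_g+15g-2g\cE,\nonumber\\
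4d_{\Sigma^*}&=(2b-3g)\ep_b-b\,\ep_g+5g-g\cE,\nonumber\\
3d_{\Xi^*}&=(5b-6g)\ep_b-(2b-g)\ep_g+5g-2g\cE .
\end{align}
At $m=0$ the remainder vanishes, and $(\ep_b,\ep_g)=(\frac7{12},\frac14)$, $(\frac23,1)$, and $(\frac34,\frac74)$, respectively. All three expressions then reduce to $\lambda-\frac74\theta$. This is the common splitting $\delta m(\delta_1-\frac34\delta_2)$ of Ref.~\cite{YK1}.

\subsection{Baryon antidecuplet}

The $\Theta^+$ has the wave function $f(x)(q_1z_2-q_2z_1)\bar z_3^2$. On it $S=0$, and Eq.~(\ref{K}) gives $K=3-xy\,\partial_x^2-(3-6x)\partial_x$. Thus $\ep_\Theta-3$ obeys Eq.~(\ref{CF}) with $(a,c,\kappa)=(2,2,4\lambda+3\theta)$.

The $N^*$ and $\Sigma_{\overline{10}}$ are the second levels of the $N$ and $\Sigma$ sectors, so that Eq.~(\ref{d8}) applies to them unchanged. The $\Xi_{3/2}$ is the lowest level of its own sector, with
\begin{equation}
15d_{\Xi_{3/2}}=(3b-2g)\ep_b-(2b-3g)\ep_g+5g-2g\cE .
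\end{equation}
At $m=0$ these three states are $f_j\propto(1-j)x-(l+1)/3$. They have $(\ep_b,\ep_g,\cE)=(\frac7{12},\frac16,\frac34)$, $(\frac23,\frac13,1)$, and $(\frac34,\frac12,\frac54)$. Each gives $d_B=\frac12\lambda-\frac14\theta$, which is the known splitting $\delta m\,\delta_3$. This also tests the remainder term of Eq.~(\ref{main}).

\section{Results and Discussion}

Following Ref.~\cite{YK1}, we take as input the octet and $\Omega^-$ masses \cite{PDG}, the value $M_{\Theta^+}=1524$ MeV, and the EM mass differences of Gasser and Leutwyler \cite{GL}. All numerical results are conditional on this $\Theta^+$ mass. The EM parts of $M_p-M_n$, $M_{\Sigma^+}-M_{\Sigma^-}$, and $M_{\Xi^0}-M_{\Xi^-}$ are $0.76$, $-0.17$, and $-0.86$ MeV, each with an error of $0.30$ MeV. They refer to the physical $m_{\rm s}$, so we subtract them directly and do not refit Eq.~(\ref{EM}). This leaves, in MeV,
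\begin{equation}
\Delta_N=2.05\pm0.30,\qquad2\Delta_\Sigma=7.91\pm0.31,\qquad\Delta_\Xi=5.99\pm0.37 .\label{data}
\end{equation}
We treat these errors as independent and neglect EM shifts of the isospin averages.

At fixed $\lambda$, we determine $M_{1/2}$, $m\beta$, $\theta$, and $I_2$ from $M_{\Theta^+}$ and the three combinations of octet averages orthogonal to the Gell-Mann--Okubo combination. In MeV these are
\begin{equation}
N+\Lambda+\Sigma+\Xi=4566.0,\qquad\Xi-N=379.4,\qquad5\Sigma-3\Lambda-N-\Xi=361.5 .
\end{equation}
The $\Omega^-$ mass fixes $I_1$. The remaining two parameters, $\lambda$ and $R$, are fitted to Eq.~(\ref{data}).

At first order this procedure leaves $\lambda$ free and gives $R=47.4$ with $\chi^2\approx9$. The value 58.1 of Ref.~\cite{YK1} comes from a formula that uses $M_{\Sigma^+}-M_{\Sigma^0}$ without subtracting its EM part.

The all-order results are listed in Table~\ref{tab:par}. They were evaluated by hand from the matrices on $P_2$, which are at most $6\times6$, with an estimate of the correction from $P_3$. That correction is below 1 MeV in the masses. Besides $\Sigma_{\pi N}=3\hat m\sigma$, we give the physical sigma term
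\begin{equation}
\sigma_{\pi N}=\hat m\frac{\partial\overline M_N}{\partial\hat m}=\Sigma_{\pi N}-\frac{\hat m}m\,\frac{\langle V\rangle_N}{2I_2}.
\end{equation}
Only these two quantities require the further input $m_{\rm s}/\hat m=27.2$ \cite{FLAG}.

\begin{table}[ht]
\centering
\caption{Parameters and isospin-averaged antidecuplet masses, in MeV where dimensionful and not otherwise stated. The middle column of the present work is the best fit.}\label{tab:par}
\begin{tabular}{c|cc|ccc}
\hline
&Ref.~\cite{YK1}&Ref.~\cite{YK2}&\multicolumn{3}{c}{This work}\\\hline
$\lambda$&0.30&0.35&0.6&\textbf{0.9}&1.2\\
$\theta$&0.173&0.188&0.212&0.246&0.290\\
$\chi^2$&--&--&1.4&0.2&1.6\\\hline
$I_2$ [fm]&0.42&0.43&0.47&0.52&0.57\\
$m\alpha$&$-255$&$-281$&$-421$&$-560$&$-675$\\
$m\beta$&$-140$&$-129$&$-80$&$-33$&$4$\\
$m\gamma$&$-101$&$-100$&$-15$&$61$&$115$\\
$R$&58.1&43.5&42.1&38.7&35.1\\
$\Sigma_{\pi N}$&36.4&50.5&57&68&77\\
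$\sigma_{\pi N}$&--&--&48&56&63\\\hline
$N^*$&1690&1690&1666&1646&1632\\
$\Sigma_{\overline{10}}$&1856&1848&1800&1755&1723\\
$\Xi_{3/2}$&2021&2000&1914&1826&1752\\\hline
\end{tabular}
\end{table}

The condition $\Delta\chi^2=1$ gives
\begin{equation}
\lambda=0.9\pm0.3,\qquad R=39\pm3,\qquad\Sigma_{\pi N}=(68\pm9)\ {\rm MeV},\qquad\sigma_{\pi N}=(56\pm7)\ {\rm MeV}.\label{fit}
\end{equation}
The ratio $R$ agrees with the lattice averages $38.1\pm1.5$ and $35.9\pm1.7$ for three and four flavors \cite{FLAG}. The sigma term agrees with the Roy--Steiner value $(59.1\pm3.5)$ MeV \cite{RS} and lies above the lattice value $(43.7\pm3.6)$ MeV \cite{Mainz}. None of these entered the fit.

The antidecuplet is more compressed than in Refs.~\cite{YK1,YK2}. We find $M_{N^*}=(1646\pm15)$ MeV, $M_{\Sigma_{\overline{10}}}=(1755\pm35)$ MeV, and $M_{\Xi_{3/2}}=(1826\pm75)$ MeV. The identification of the $N^*$ with a state at 1685 MeV is thus disfavored at about the level of two standard deviations.

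\begin{table}[ht]
\centering
\caption{Eigenvalues, isospin coefficients, and isospin-averaged masses in MeV at the best fit, where $1/2I_2=190.1$ MeV and $I_1=1.16$ fm.}\label{tab:mass}
\begin{tabular}{c|cc|cccc}
\hline
$B$&$\ep_B$&$d_B$&This work&Ref.~\cite{YK1}&Ref.~\cite{YK2}&Experiment\\\hline
$N$&1.826&0.271&943&940&939&938.9\\
$\Lambda$&2.532&--&1110&1110&1110&1115.7\\
$\Sigma$&2.960&0.626&1191&1191&1192&1193.2\\
$\Xi$&3.474&1.055&1322&1322&1321&1318.3\\\hline
$\Delta$&2.050&0.27&1240&1251&1239&1232\\
$\Sigma^*$&2.649&0.22&1387&1391&1387&1384.6\\
$\Xi^*$&3.237&0.16&1532&1532&1532&1533.4\\
$\Omega$&3.803&--&input&input&input&1672.5\\\hline
$\Theta^+$&5.058&--&input&input&input&(1524)\\
$N^*$&5.528&0.59&1646&1690&1690&\\
$\Sigma_{\overline{10}}$&5.926&0.56&1755&1856&1848&\\
$\Xi_{3/2}$&6.127&0.43&1826&2021&2000&\\\hline
\end{tabular}
\end{table}

Table~\ref{tab:mass}, together with Eq.~(\ref{split}), gives the hadronic masses of all 28 states. Its octet entries for $\ep_B$ and $d_B$ can be checked to within 0.01 with Eqs.~(\ref{e3}) and (\ref{d3}). The isospin averages of the decuplet improve on Ref.~\cite{YK1} and are about as accurate as those of Ref.~\cite{YK2}.

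The main gain is in the isospin splittings, for which the expansion in $m_{\rm s}$ converges slowly. At first order, second order, and all orders, $d_N$ is $0.41$, $0.22$, and $0.27$, while $d_\Delta$ is $0.47$, $0.21$, and $0.27$. The remainder in Eq.~(\ref{main}) contributes less than 0.01 MeV to the octet splittings. Table~\ref{tab:iso} compares the splittings with experiment. For the decuplet we add the EM parts of Ref.~\cite{YKP}, namely $-1.84$, $0.89$, and $1.13$ MeV in the order listed. These were also used in Refs.~\cite{YK1,YK2} and are uncertain by 0.3--0.5 MeV.

\begin{table}[ht]
\centering
\caption{Isospin splittings in MeV. The first three are fitted with two parameters, and the last three are predicted. The $\Delta$ datum is from Ref.~\cite{Gridnev} and the others are from Ref.~\cite{PDG}. References \cite{YK1,YK2} fitted the older value 6.48 MeV for the $\Xi$ splitting.}\label{tab:iso}
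\begin{tabular}{c|ccc|c}
\hline
&Ref.~\cite{YK1}&Ref.~\cite{YK2}&This work&Experiment\\\hline
$n-p$&1.51&2.1&1.42&1.293\\
$\Sigma^--\Sigma^+$&6.73&8.8&8.02&$8.08\pm0.08$\\
$\Xi^--\Xi^0$&5.22&6.7&6.89&$6.85\pm0.21$\\\hline
$\Delta^0-\Delta^{++}$&2.99&4.3&2.5&$2.86\pm0.30$\\
$\Sigma^{*-}-\Sigma^{*+}$&5.72&7.0&4.7&$4.4\pm0.6$\\
$\Xi^{*-}-\Xi^{*0}$&3.55&4.2&2.8&$3.2\pm0.7$\\\hline
rms deviation, all six&1.0&1.4&0.3&\\
rms deviation, decuplet&0.8&1.8&0.4&\\\hline
\end{tabular}
\end{table}

The errors in Eq.~(\ref{fit}) omit two systematic effects. The first is the choice of EM input. The lattice values $2.52(29)$, $8.09(19)$, and $5.53(24)$ MeV \cite{BMW} in place of Eq.~(\ref{data}) give $\chi^2\approx2$ at $\lambda=0.6$ and $\chi^2\approx7$ at $\lambda=0.9$, and thus favor a larger $R$. The dispersive value $\Delta_N=1.87(16)$ MeV \cite{GLR} moves the fit in the opposite direction.

The second is the Hamiltonian itself, which is linear in the quark masses. Three discrepancies remain, and they can no longer be attributed to truncated perturbation theory. The combination $(3\Lambda+\Sigma)/4-(N+\Xi)/2$ is $-2$ MeV instead of $+6.4$ MeV. The hadronic Coleman--Glashow violation is $0.4$ MeV, against $0.00(14)$ MeV on the lattice \cite{BMW}. The strange sigma term of the nucleon is about 320 MeV, against $29(9)$ MeV \cite{Mainz} and about 180 MeV for the constants of Ref.~\cite{YK1}. Operators quadratic in $\cM$ appear to be needed, and Eq.~(\ref{exact}) shows that such operators can compensate a change of $\lambda$. Equation (\ref{fit}) is therefore a determination within the model (\ref{H}), not within QCD.

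\section{Summary and conclusion}

We have derived the mass splittings of the baryon octet, decuplet, and antidecuplet in the chiral soliton model without expanding in the strange quark mass. The isospin-symmetric masses follow from one operator with polynomial coefficients, whose truncations converge factorially for all values of the constants. The hadronic and EM isospin splittings are given by Eqs.~(\ref{main}) and (\ref{EM}), and the leading violation of the Coleman--Glashow relation by Eq.~(\ref{CGv}).

The first-order masses leave one combination of $\alpha$, $\beta$, and $\gamma$ free, even with isospin breaking. The $m_{\rm s}$ dependence of the isospin splittings fixes it. The resulting fit describes the measured isospin splittings better than the first- and second-order fits, brings $R$ into agreement with lattice QCD, and lowers the $\Xi_{3/2}$ by about 200 MeV.

The individual values of $\alpha$, $\beta$, and $\gamma$ change substantially. Applications that use them separately, such as the rescaling of $\alpha$ for heavy baryons \cite{YKK}, should be reexamined. A potential quadratic in $m_{\rm s}$ adds only terms in $x$ and $x^2$ to Eq.~(\ref{radial}), so that the same method can be used to study the remaining discrepancies.

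\end{document}
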